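\documentclass[a4paper]{article}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\newcommand{\norm}[1]{\left\|#1\right\|}

\begin{document}

\title{Space-time almost periodicity for the defocusing NLS hierarchy via resolvent flows}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Zhang's theorem that reflectionless initial data generate space-time almost periodic solutions of the defocusing nonlinear Schr\"odinger hierarchy. The hypotheses on the Dirac spectrum are unchanged. Integrating the argument of the off-diagonal Green function against harmonic measure embeds the compact set of reflectionless potentials in a torus. This embedding turns certain Lipschitz flows, generated by the resolvent, into translations, and the flows of the hierarchy are limits of these. The proof needs no finite-gap approximation, Toeplitz operator, or solution of an inverse problem. Uniqueness for the $r$th flow is obtained with $r-1$ bounded spatial derivatives.
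\end{abstract}

\section{Introduction}

This paper concerns the Cauchy problem for the defocusing nonlinear Schr\"odinger hierarchy on the line, whose first nonlinear member is
\[
i\partial_{t_2}q=-\dfrac12\partial_x^2q+|q|^2q .
\]
Zhang \cite{Z} recently proved that for reflectionless data, under conditions on the Dirac spectrum alone, the joint solution of the first $m$ flows is a continuous function on a torus evaluated along a linear motion. Our purpose is to give a simpler proof of this theorem.

The problem is the NLS form of a question of Deift \cite{Deift} on almost periodicity in time for KdV. Before \cite{Z}, the cubic equation had been treated by Fillman, Li, Luki\'c, and Zhou \cite{FLLZ} under Craig-type conditions, which are more restrictive.

We begin with the setting of \cite{Z}. Let $I_j=[l_j,r_j]$, $j\in\mathcal J\subset\mathbb Z_+$, be pairwise disjoint nondegenerate compact intervals with midpoints $c_j$, and put
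\[
G=\bigcup_jI_j^\circ,\qquad E=\mathbb R\setminus G,\qquad \Omega=\mathbb C\setminus E,
\]
\[
\lambda_j=1+|c_j|,\qquad S_p=\frac12\sum_j|I_j|\lambda_j^p,\qquad
\Theta=(\mathbb R/2\pi\mathbb Z)^{\mathcal J}.
\]
The torus $\Theta$ carries the product topology. The following conditions are imposed only when $G\ne\varnothing$. Let $g(z,\zeta)=-\log|z-\zeta|+O(1)$ be the Green function of $\Omega$. The domain is \emph{Dirichlet regular} if $g(\cdot,\zeta)$ tends to zero at every point of $E\cup\{\infty\}$. It is a \emph{Widom domain} if $\sum_j\sup_{I_j^\circ}g(\cdot,z)<\infty$ for nonreal $z$. The Smirnov class $\mathcal N_+(\Omega)$ consists of the holomorphic functions whose lift to the disk is a bounded holomorphic function divided by a bounded outer function.

\begin{definition}
Let $\xi_*\in G$. The direct Cauchy theorem {\rm(DCT)} holds in $\Omega$ if
\[
F(z)-F(\xi_*)=\frac1{2\pi i}\int_E\bigl(F_+(s)-F_-(s)\bigr)
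\left(\frac1{s-z}-\frac1{s-\xi_*}\right)ds\qquad(z\in\Omega)
\]
for each $F\in\mathcal N_+(\Omega)$ whose boundary values $F_\pm(s)=F(s\pm i0)$ are integrable on $E$ with weight $|s-\xi_*|^{-2}$.
\end{definition}

With $\omega(s)=(1+s^2)^{-1/2}$, set
\[
(\mathcal Kf)(z)=\frac1\pi\int_Gg(z,t)f(t)\,dt,\qquad v_\omega=\mathcal K\omega,\qquad
\mathcal P_1(E)=\sum_j\sup_{I_j^\circ}v_\omega .
\]

For $q\in L^1_{\rm loc}(\mathbb R)$ and $J=\operatorname{diag}(1,-1)$, let
\[
D_q=iJ\frac d{dx}+\begin{pmatrix}0&q\\\bar q&0\end{pmatrix},\qquad
U=-izJ+P(q),\qquad P(q)=\begin{pmatrix}0&-i\bar q\\iq&0\end{pmatrix}.
\]
The equation $D_qf=zf$ is equivalent to $y_x=yU$ for the row $y=f^T$. For $z\in\mathbb C_+$, the solutions that are square integrable at $-\infty$ and at $+\infty$ are proportional at $x$ to $(1,a(x,z))$ and $(b(x,z),1)$, respectively. These Weyl functions $a,b$ are called $m_-^q,m_+^q$ in \cite{Z}. The reflectionless class is
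\[
\mathcal R(E)=\bigl\{q:\ \sigma(D_q)=E,\quad a(0,s+i0)=\overline{b(0,s+i0)}\text{ for a.e. }s\in E\bigr\}.
\]

There is a unique formal series $J+\sum_{n\ge1}R_nz^{-n}$ whose square is $I$ and whose coefficients, with $R_0=J$, satisfy
\begin{equation}\label{rec}
\partial_xR_n=i[J,R_{n+1}]+[R_n,P(q)]\qquad(n\ge0).
\end{equation}
Here $R_1=iP(q)$, and $R_n$ is a differential polynomial in $q,\bar q$ of order $n-1$. The $r$th vector field of the hierarchy is $\mathcal X_r(q)=-i[J,R_{r+1}]_{21}$. Thus $\mathcal X_1(q)=q_x$ and $\mathcal X_2(q)=\frac i2q_{xx}-i|q|^2q$. A solution of $q_t=\mathcal X_r(q)$ is \emph{classical} if $q_t$ and $\partial_x^kq$, $0\le k\le r$, are continuous.

\begin{theorem}\label{t1}
Let $m\ge2$, and let $\Omega$ be a Dirichlet regular Widom domain with DCT for which $S_m$ and $\mathcal P_1(E)$ are finite. There are vectors $\alpha=\beta^{(1)},\beta^{(2)},\ldots,\beta^{(m)}\in\mathbb R^{\mathcal J}$, determined by $E$, with $|\beta_j^{(r)}|\le C_r\lambda_j^r$ and the following property. Every $q_0\in\mathcal R(E)$ has a $C^m$ representative, and there is $F_{q_0}\in C(\Theta)$ for which
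\[
q(\mathbf t,x)=F_{q_0}\Bigl(x\alpha+\sum_{r=2}^mt_r\beta^{(r)}\Bigr),\qquad\mathbf t=(t_2,\ldots,t_m),
\]
is a global classical solution of
\begin{equation}\label{cauchy}
\partial_{t_r}q=\mathcal X_r(q)\quad(2\le r\le m),\qquad q(\mathbf0,x)=q_0(x).
\end{equation}
If $k+\sum_rr\ell_r\le m$, then $\partial_x^k\partial_{t_2}^{\ell_2}\cdots\partial_{t_m}^{\ell_m}q$ is Bohr almost periodic on $\mathbb R^m$.

Uniqueness holds for the $r$th equation among classical solutions whose spatial derivatives of orders $0,\ldots,r-1$ are bounded on finite time strips. It holds for \eqref{cauchy} in the same class with $r=m$.
\end{theorem}

\begin{theorem}\label{t2}
Let $G\ne\varnothing$ and $S_0<\infty$. If $E$ is homogeneous, that is, $|E\cap(x-\delta,x+\delta)|\ge\eta\delta$ for some $\eta>0$ and all $x\in E$, $\delta>0$, then $\Omega$ is Dirichlet regular, is a Widom domain, satisfies DCT, and has $\mathcal P_1(E)\le C_\eta S_0$.
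\end{theorem}

Both theorems are due to Zhang. The only difference is that uniqueness is proved in \cite{Z} with $r$ bounded derivatives, the improvement for $r=2$ being quoted from \cite{KWXZ}. Our contribution is the proof of Theorem~\ref{t1}. Zhang's short argument for Theorem~\ref{t2} is recalled at the end to make the homogeneous case complete.

The proof in \cite{Z} goes from the torus to the potentials. It retains finitely many gaps, approximates the jump data by polynomials, and solves a system of Toeplitz equations. It then factors the solutions and shows that the factors and their jumps converge as the number of gaps grows. We go in the opposite direction, where the map is explicit. Let $\phi$ be the argument, on the gaps, of the off-diagonal entry of the Weyl matrix of $q$. Let $h_j$ be the harmonic measure of $E\cap[r_j,\infty)$. Our Abel map is
\[
\mathcal A_j(q)=\int_G\phi\,dh_j\pmod{2\pi}.
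\]
It is continuous and injective on a compact set of potentials, so its inverse is continuous. We never have to construct a potential with prescribed phases.

To obtain the flows we replace $z^r$ by the rational function
\begin{equation}\label{fk}
f_\kappa(z)=\frac{z^r}{1+(z/\kappa)^{2m}} .
\end{equation}
The corresponding flow is an ordinary differential equation in $C_b(\mathbb R)$, and $\mathcal A$ moves along it with constant velocity $(2\int_Gf_\kappa\,dh_j)_j$. As $\kappa\to\infty$ the velocities converge, and therefore so do the solutions.

Several ideas come from earlier work. The use of harmonic measure to define an Abel map, and of DCT to prove it injective, originates with Sodin and Yuditskii \cite{SY95,SY97}. The gap phase, the bound on its variation, and the frequencies are those of \cite{Z}. Our Lemmas~\ref{l7} and~\ref{l11} adapt Lemmas~8 and~12 of that paper; the second argument is of the type used by Bennewitz \cite{Ben} for the Borg--Marchenko theorem. Lemma~\ref{l5} is a trace formula argument in the manner of Craig \cite{Craig}. Flows generated by the Green function were studied by McKean \cite{McK}; see \cite[Section~18]{Seb} for their linearization in the finite-gap Schr\"odinger case. Approximating an integrable equation by such flows is the method of commuting flows of Killip and Vi\c san \cite{KV}, applied to NLS in \cite{HKV}.

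We mention some related results. Almost periodicity in time was proved under spectral hypotheses for KdV in \cite{BDGL}, for the KdV hierarchy in \cite{EVY}, and for mKdV in \cite{LL}. Bessonov, Luki\'c, and Yuditskii \cite{BLY} treat spatial almost periodicity for Dirac operators by means of character-automorphic Hardy spaces, also without finite-gap approximation. Counterexamples for general almost periodic data appear in \cite{CKV,Z2}.

No result of \cite{Z} is assumed. Besides textbook function theory, the proof of Theorem~\ref{t1} uses the following classical facts.
\begin{enumerate}[label=(F\arabic*),noitemsep,topsep=2pt]
\item For $q\in L^1_{\rm loc}$, the functions $a(0,\cdot),b(0,\cdot)$ map $\mathbb C_+$ holomorphically into the unit disk, tend to zero at $i\infty$, and determine $q$. The measure representing the full-line Weyl matrix is supported on $\sigma(D_q)$ \cite{CG}.
\item A subharmonic function on $\Omega$ that lies below a Green potential $\mathcal Kf\not\equiv\infty$, $f\ge0$, is nonpositive \cite[Chapter~4]{AG}.
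\item If $\Omega$ is a Dirichlet regular Widom domain, its harmonic measure is absolutely continuous with respect to Lebesgue measure \cite{Chr,EY}.
\item In such a domain, a holomorphic function with $F(\bar z)=\overline{F(z)}$ and $\Im F>0$ on $\mathbb C_+$ belongs to $\mathcal N_+(\Omega)$ \cite[Theorem~D]{SY97}, \cite[Theorem~2.1]{BLY}. A holomorphic $F$ belongs to $\mathcal N_+(\Omega)$ exactly when $\log^+|F|$ has a quasibounded harmonic majorant, meaning an increasing limit of bounded nonnegative harmonic functions \cite{Has}.
\end{enumerate}

Section~2 contains the potential theory, and Section~3 the construction of the Abel map. The flows are built in Section~4, which ends with the proofs of the two theorems. In all lemmas we assume the hypotheses of Theorem~\ref{t1} and $G\ne\varnothing$. Note that $S_m<\infty$ implies $\int_G(1+|s|)^m\,ds<\infty$.

\section{Harmonic measure and frequencies}

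\subsection{The complex Green kernel}

For $t\in G$ let $\nu_t$ be the harmonic measure of $\Omega$ at $t$, and put
\[
h_j(t)=\nu_t\bigl(E\cap[r_j,\infty)\bigr),\qquad w_j(t)=h_j(t)-\mathbf 1_{\{t>c_j\}} .
\]
Then $|w_j|\le1$. By regularity, $w_j$ tends to zero at both ends of every gap. For $z\in\mathbb C_+$, taking arguments in $(0,\pi)$, define
\[
\Gamma(z,t)=\int_E\log(z-e)\,d\nu_t(e)-\log(z-t).
\]
We have $\Re\Gamma=g$. Indeed, in the variable $1/(z-t)$ the Green function is the logarithmic potential of $\nu_t$ plus a constant, and $g(\infty,t)=0$ fixes the constant. Directly from the definition, $|\Im\Gamma|\le\pi$, $\Im\Gamma(iy,t)\to0$ as $y\to\infty$, and
\begin{equation}\label{imG}
\Im\Gamma(s+i0,t)=\pi\bigl(h_j(t)-\mathbf 1_{\{t>s\}}\bigr),\qquad s\in I_j^\circ\setminus\{t\}.
\end{equation}
In $\mathbb C_+$ the function $g(\cdot,t)$ is the Poisson integral of its values on $G$. By Tonelli's theorem the same is true of every potential $\mathcal Kf$ with $f\ge0$. Comparing real parts and limits at $i\infty$, we get
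\begin{equation}\label{cauG}
\Gamma(z,t)=\frac1{\pi i}\int_G\frac{g(s,t)}{s-z}\,ds,\qquad
|\Gamma(iy,t)|\le v_\omega(t)\quad(y\ge1).
\end{equation}

If $t\notin I_j$, then by \eqref{imG} and reflection $\Gamma(\cdot,t)$ continues to $\Omega_j=\mathbb C_+\cup I_j^\circ\cup\mathbb C_-$, with positive real part. The Schwarz lemma gives, for $z$ in a compact subset of $\Omega_j$,
\begin{equation}\label{harn}
|\Gamma(z,t)|\le C|\Gamma(i,t)|\le Cv_\omega(t)\qquad(t\in G\setminus I_j),
\end{equation}
with $C$ independent of $t$. Taking $z=c_j$ and using $\mathcal P_1(E)<\infty$, we obtain
\begin{equation}\label{sumw}
\sum_k\sup_{I_k^\circ}|w_j|<\infty\qquad\text{for each }j .
\end{equation}

\subsection{Gap averages and frequencies}

Let $\mathcal B$ be the space of real $\psi\in C^1(G)$ with $\sup_k\int_{I_k}|\psi'|<\infty$. For $\psi\in\mathcal B$ put
\[
L_j\psi=\psi(c_j)-\int_Gw_j(t)\psi'(t)\,dt,\qquad L\psi=(L_j\psi)_{j\in\mathcal J}.
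\]
The integral converges absolutely by \eqref{sumw}. This is the meaning we give to $\int_G\psi\,dh_j$, through integration by parts on each gap. If $\psi$ is constant on each gap, $L_j\psi$ is its value on $I_j^\circ$.

The frequencies are
\begin{equation}\label{freq}
\beta_j^{(r)}=2L_j(s^r)=2c_j^r-2r\int_Gw_j(s)s^{r-1}\,ds,\qquad1\le r\le m .
\end{equation}
Since $|w_j|\le1$, they satisfy $|\beta_j^{(r)}|\le C_r\lambda_j^r$.

\begin{lemma}\label{l1}
For $\psi\in\mathcal B$, the function $\Lambda_\psi(z)=\pi^{-1}\int_G\Gamma(z,t)\psi'(t)\,dt$ is holomorphic in $\mathbb C_+$, is continuous on $\mathbb C_+\cup G$, and tends to zero at $i\infty$. It has purely imaginary boundary values a.e.\ on $E$, and
\[
|\Re\Lambda_\psi|\le\mathcal K|\psi'|\not\equiv\infty,\qquad
\Im\Lambda_\psi=\psi-L_j\psi\quad\text{on }I_j^\circ .
\]
\end{lemma}

\begin{proof}
Since $\mathcal P_1(E)<\infty$, we have $\int_Gv_\omega|\psi'|<\infty$. By \eqref{harn}, the integral over $G\setminus I_j$ is holomorphic in $\Omega_j$. The integral over $I_j$ is continuous up to $I_j^\circ$, because the singularity of $\Gamma$ is logarithmic and $\psi'$ is integrable and locally bounded there. The limit at $i\infty$ and the finiteness of $\mathcal K|\psi'|$ at $i$ follow from \eqref{cauG}.

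As a difference of two functions with nonnegative real part, $\Lambda_\psi$ has boundary values almost everywhere. Their real part vanishes a.e.\ on $E$, since $\mathcal K|\psi'|$ is the Poisson integral of a function on $G$. Finally, \eqref{imG} gives, for $s\in I_j^\circ$,
\[
\Im\Lambda_\psi(s)=\int_Gw_j\psi'\,dt+\int_{c_j}^s\psi'\,dt=\psi(s)-L_j\psi .
\]
\end{proof}

The next lemma is the source of the linear motion on the torus.

\begin{lemma}\label{l2}
Let $h$ be bounded and holomorphic in $\mathbb C_+$, continuous on $\mathbb C_+\cup G$, and real a.e.\ on $E$, with $h(iy)\to0$ as $y\to\infty$. If $\psi=\Re h|_G$ belongs to $\mathcal B$, then $L\psi=0$.
\end{lemma}

\begin{proof}
Put $\rho(s)=\pi^{-1}\int_E(s-e)^{-2}\,de$ for $s\in G$. Let $t\in G$. From $g=\Re\Gamma$ and Fatou's theorem, $\partial_yg(e+iy,t)\to\pi\,d\nu_t/de$ as $y\downarrow0$ for a.e.\ $e\in E$. The Poisson formula for $g(\cdot,t)$, monotone convergence, and (F3) now give
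\[
(\mathcal K\rho)(t)=\frac1\pi\int_E\lim_{y\downarrow0}\frac{g(e+iy,t)}y\,de=\nu_t(E)=1 .
\]
Thus $\mathcal K\rho$ is the Poisson integral of $\mathbf 1_G$, and $|\Im h|\le\norm h_\infty\mathcal K\rho$.

By Lemma~\ref{l1}, the imaginary part of $ih-\Lambda_\psi$ equals the constant $L_j\psi$ on $I_j^\circ$. Its real part $u$ therefore extends by even reflection to a harmonic function on $\Omega$. Since $\pm u\le\mathcal K(\norm h_\infty\rho+|\psi'|)$, (F2) gives $u=0$. Hence $ih-\Lambda_\psi$ is constant. It vanishes at $i\infty$, so $L_j\psi=0$ for all $j$.
\end{proof}

\section{Reflectionless potentials and the Abel map}

\subsection{Weyl functions}

For $z\in\mathbb C_+$ put
\[
Z=\begin{pmatrix}0&a\\b&0\end{pmatrix},\qquad M=I+Z,\qquad
N=(I-Z)^{-1}(I+Z)=\frac1{1-ab}\begin{pmatrix}1+ab&2a\\2b&1+ab\end{pmatrix}.
\]
Since $\norm Z<1$, we have $\Re N>0$. Up to transposition and normalization, $iN$ is the Weyl matrix of $D_q$. The rows of $M$ are multiples of solutions of $y_x=yU$, so the matrix
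\[
R=M^{-1}JM=JN\qquad\text{satisfies}\qquad R_x=[R,U],\quad R^2=I .
\]

For a matrix $X$ write $X^\sharp=Q\overline XQ$, where $Q=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$. This operation is multiplicative and preserves the norm. The traceless matrices fixed by it form $\mathfrak{su}(1,1)$, and the off-diagonal ones are the matrices $P(w)$, $w\in\mathbb C$. We have $U(z)^\sharp=U(\bar z)$ and, by uniqueness of the formal series, $R_n^\sharp=-R_n$. In particular,
\begin{equation}\label{PX}
P(\mathcal X_r(q))=[J,R_{r+1}].
\end{equation}
We extend $R$ to $\mathbb C_-$ by $R(x,\bar z)=-R(x,z)^\sharp$. The equation $R_x=[R,U]$ remains valid.

\begin{lemma}\label{l3}
Let $B_K$ be the closed ball of radius $K>0$ in $C_b(\mathbb R)$.
\begin{enumerate}[label={\rm(\alph*)},noitemsep,topsep=2pt]
\item If $|\Im z|\ge2K$, then $q\mapsto R(\cdot,z)$ is bounded and Lipschitz on $B_K$ in the supremum norm.
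\item For $x\in\mathbb R$ and $z\in\mathbb C_+$, the map $q\mapsto R(x,z)$ is continuous on $B_K$ for locally uniform convergence.
\item Let $r\ge2$ and $q\in C_b^{r-1}(\mathbb R)$. As $z\to\infty$ on a ray $\arg z=\mathrm{const}$ in $\mathbb C_+$, we have $M\to I$ and
\[
\varepsilon(x,z):=z^r\Bigl(R-\sum_{n=0}^rR_nz^{-n}\Bigr)\longrightarrow0
\]
for each $x$. For large $|z|$, $\varepsilon$ is bounded uniformly in $x$ and in $q$ from a bounded subset of $C_b^{r-1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
We treat $b$; the argument for $a$ is symmetric. It solves the Riccati equation $b_x=-2izb+i(q+\bar qb^2)$, whose bounded solutions satisfy
\begin{equation}\label{ric}
b(x)=-i\int_x^\infty e^{2iz(y-x)}\bigl(q+\bar qb^2\bigr)(y)\,dy .
\end{equation}
Thus $|b|\le K/\Im z$. For $\Im z\ge2K$, the right side of \eqref{ric} is a contraction of $B_1$ with constant $1/2$, and it is Lipschitz in $q$. This proves (a).

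If $q_n\to q$ locally uniformly in $B_K$, the corresponding Weyl functions are equicontinuous in $x$. Each limit point solves \eqref{ric}, and so equals $b$ when $\Im z\ge2K$. Vitali's theorem gives (b).

For (c), let $\sum_{n\ge1}b_nz^{-n}$ be the formal solution of the Riccati equation. Here $b_n$ is a differential polynomial of order $n-1$. The difference $d=b-\sum_{n<r}b_nz^{-n}$ is bounded and satisfies
\[
d_x=-2izd+O(1)\,d+2ib_rz^{1-r}+O(z^{-r}).
\]
Integrating as in \eqref{ric} gives first $\norm d_\infty=O(|z|^{-r})$ and then
\[
z^rd(x)=-2iz\int_x^\infty e^{2iz(y-x)}b_r(y)\,dy+O(z^{-1})\longrightarrow b_r(x).
\]
Insert the expansions of $a$ and $b$ in $M^{-1}JM$. The resulting coefficients are the $R_n$, since the formal Riccati solutions yield a formal solution of $R_x=[R,U]$, $R^2=I$.
\end{proof}

\begin{lemma}\label{l4}
Fix $z\in\mathbb C_+$. On a strip $[-\tau,\tau]\times\mathbb R$, let $q,q_t,V,V_x$ be continuous, with $V$ a bounded matrix function and $U_t=V_x-[V,U]$. Let $T_t=TV$, $T(0,x)=I$. Then, at each $x$,
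\begin{equation}\label{lax}
M(0)T(t)=\mathcal D(t)M(t),\qquad\mathcal D(t)=\exp\int_0^t\operatorname{diag}(MV)\,dt' ,
\end{equation}
where $\operatorname{diag}$ denotes the diagonal part. In particular, $R(t)=T^{-1}R(0)T$.
\end{lemma}

\begin{proof}
The matrix $Y=T_x-TU(t)+U(0)T$ solves $Y_t=YV$ with $Y(0)=0$, so it vanishes. Hence $y\mapsto yT$ takes solutions of $y_x=yU(0)$ to solutions of $y_x=yU(t)$. It preserves square integrability at either end, because $T$ is bounded in $x$. Thus $M(0)T=\mathcal DM(t)$ with $\mathcal D=\operatorname{diag}(M(0)T)$ invertible. Differentiating in $t$ and taking diagonal parts gives $\mathcal D_t=\mathcal D\operatorname{diag}(MV)$.
\end{proof}

\subsection{Compactness and uniform expansions}

Let $\mathcal R$ be the set of $q\in L^1_{\rm loc}$ for which $N(0,\cdot)$ has Hermitian boundary values a.e.\ on $E$ and continues holomorphically across $G$ with anti-Hermitian values on $G$. The reflectionless identity says that $Z$ is Hermitian a.e.\ on $E$. Together with (F1), this gives $\mathcal R(E)\subset\mathcal R$. We work with $\mathcal R$ from now on.

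The two defining properties are preserved when $R$ is replaced by $T^{-1}RT$, if $T$ is holomorphic near $\mathbb R$ and takes values in $SU(1,1)$ on $\mathbb R$. Indeed, on $\mathbb R$ this replaces $N$ by
\begin{equation}\label{conj}
JT^{-1}JNT=T^*NT .
\end{equation}
Applying this to the solution of $T_x=TU$, $T(0)=I$, we see that $\mathcal R$ is translation invariant.

\begin{lemma}\label{l5}
The set $\mathcal R$ is bounded in $C_b^m(\mathbb R)$ and compact in the topology of locally uniform convergence. In this topology $q^{(k)}(x)$, $k\le m$, depends continuously on $q$, and so does $N(0,\cdot)$, locally uniformly near $G$. As $z\to\infty$ on a nonreal ray,
\begin{equation}\label{exp}
R(x,z)=\sum_{n=0}^{m+1}R_n(x)z^{-n}+o(|z|^{-m-1})
\end{equation}
uniformly in $x\in\mathbb R$ and $q\in\mathcal R$.
\end{lemma}

\begin{proof}
For a unit vector $u\in\mathbb C^2$, the function $u^*N(x,\cdot)u$ has positive real part in $\mathbb C_+$. It is positive a.e.\ on $E$ and tends to $1$ at $i\infty$. The Herglotz representation of its logarithm is therefore
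\begin{equation}\label{xi}
u^*N(x,z)u=\exp\int_G\frac{\xi(s)}{s-z}\,ds,\qquad-\tfrac12\le\xi\le\tfrac12 .
\end{equation}
Expand $(s-z)^{-1}$ through order $z^{-m-1}$. The remainder in the exponent is at most
\[
|z|^{-m-1}\int_G\frac{|s|^{m+1}}{|s-z|}\,ds=o(|z|^{-m-1}),
\]
by dominated convergence, since $|s-z|\ge c|s|$ on the ray. Exponentiation and polarization in $u$ give a uniform expansion of the form \eqref{exp} in $\mathbb C_+$, with uniformly bounded coefficients $\widehat R_n(x)$. By uniformity, these coefficients inherit continuity in $x$ from $R$.

Insert the expansion in $R(x_2)-R(x_1)=\int_{x_1}^{x_2}[R,U]\,dx$. This gives the integrated form of \eqref{rec} for the $\widehat R_n$, $0\le n\le m$. The case $n=0$ and $R^2=I$ show that $P(q)=-i\widehat R_1$ a.e., so $q$ has a bounded continuous representative. The other cases then hold classically. They show that for $k\le m$ the derivative $q^{(k)}$ exists and is a universal polynomial in the entries of $\widehat R_1,\ldots,\widehat R_{k+1}$. Together with $R^2=I$, they also give $\widehat R_n=R_n$ for $n\le m+1$. This proves the bound in $C_b^m$ and \eqref{exp}, which extends to $\mathbb C_-$ by symmetry. By Lemma~\ref{l3}(b) and uniformity, $\widehat R_n(x)$ is continuous in $q$, and hence so is $q^{(k)}(x)$.

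By the Arzel\`a--Ascoli theorem, compactness follows once $\mathcal R$ is shown to be closed. Let $q_n\in\mathcal R$ converge locally uniformly to $q$. Then $N_n\to N$ in $\mathbb C_+$ at $x=0$. Taking a weak$^*$ limit of the densities in \eqref{xi}, we see that $u^*Nu$ has the same form. So $N$ is Hermitian a.e.\ on $E$. The Herglotz functions $iu^*N_nu$ are bounded at $i$ and their measures are supported on $E$. They are thus locally bounded in $\Omega$, and converge locally uniformly there to a function that is real on $G$. Hence $q\in\mathcal R$, and $N_n\to N$ locally uniformly near $G$.
\end{proof}

\subsection{The Abel map}

In this subsection $q\in\mathcal R$ and $x=0$. The matrix $Z=(N-I)(N+I)^{-1}$ is holomorphic near $G$ and unitary on $G$, and $I-Z=2(N+I)^{-1}$ is invertible there. Thus
\[
|a|=|b|=1,\qquad ab\ne1\qquad\text{on }G .
\]
In particular $N_{12}\ne0$ on $G$. Let $\phi=\arg N_{12}$, chosen continuously on each gap.

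The Cauchy--Riemann equations and $|a|,|b|<1$ in $\mathbb C_+$ show that $\arg a$ and $\arg b$ are nondecreasing on each gap. Their sum increases by at most $2\pi$, since $ab\neq1$. As $a/b=N_{12}/N_{21}=-e^{2i\phi}$, we get
\begin{equation}\label{var}
\int_{I_k}|\phi'|\le\pi\qquad\text{for all }k .
\end{equation}
So $\phi\in\mathcal B$, and we can define
\[
\mathcal A:\mathcal R\to\Theta,\qquad\mathcal A(q)=L\phi\pmod{2\pi}.
\]
Adding $2\pi n_k$ to $\phi$ on each $I_k^\circ$ adds $2\pi n_j$ to $L_j\phi$, so the choice of branches is irrelevant.

\begin{lemma}\label{l6}
The map $\mathcal A$ is continuous.
\end{lemma}

\begin{proof}
Let $q_n\to q$ in $\mathcal R$. By Lemma~\ref{l5}, $e^{i\phi_n}\to e^{i\phi}$ and $\phi_n'\to\phi'$ locally uniformly on $G$. Fix $j$ and $\delta>0$. By \eqref{sumw} and the vanishing of $w_j$ at the ends of the gaps, there is a compact $G'\subset G$ with $\sum_k\sup_{I_k^\circ\setminus G'}|w_j|<\delta$. By \eqref{var}, the integrals of $|w_j\phi_n'|$ and $|w_j\phi'|$ over $G\setminus G'$ are at most $\pi\delta$. Hence $L_j\phi_n\to L_j\phi$ modulo $2\pi$.
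\end{proof}

\begin{lemma}\label{l7}
The map $\mathcal A$ is injective.
\end{lemma}

\begin{proof}
Let $\mathcal A(q)=\mathcal A(\tilde q)$. Choose the branches so that $\psi=\tilde\phi-\phi$ has $L\psi=0$, and put $\Lambda=\Lambda_\psi$. Then $\Im\Lambda=\tilde\phi-\phi$ on $G$. Let $\Delta=1-ab$ and $\mathcal M=\Delta^{-1/2}M$, with the principal root, and set
\[
X=\widetilde{\mathcal M}^{-1}e^{\Lambda J/2}\mathcal M\qquad\text{on }\mathbb C_+\cup G .
\]
Almost everywhere on $E$ we have $b=\bar a$ and $\Re\Lambda=0$, so each of the three factors is fixed by $\sharp$. On $G$ we have $Z^\sharp=Z^{-1}$, hence $M=ZM^\sharp$ and
\[
\mathcal M=C_\phi\mathcal M^\sharp,\qquad
C_\phi=\frac{|\Delta|}\Delta Z=\begin{pmatrix}0&e^{i\phi}\\-e^{-i\phi}&0\end{pmatrix}.
\]
The relation $\Im\Lambda=\tilde\phi-\phi$ gives $C_{\tilde\phi}^{-1}e^{\Lambda J/2}C_\phi=e^{-\bar\Lambda J/2}=(e^{\Lambda J/2})^\sharp$. Therefore $X=X^\sharp$ on $G$ and a.e.\ on $E$. The formula $X(\bar z)=X(z)^\sharp$ now extends $X$ holomorphically to $\Omega$, with $X_+=X_-$ a.e.\ on $E$.

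We check that DCT applies. Extend the Herglotz functions $\chi=iN_{11}$ and $\tilde\chi=i\widetilde N_{11}$ to $\Omega$ by reflection. Since $\det\mathcal M=1$, we have $\norm{\mathcal M^{\pm1}}^2\le4/|\Delta|=2|1+N_{11}|$. Hence
\begin{equation}\label{Xb}
\norm X\le\bigl(2+|\chi|+|\tilde\chi|\bigr)\exp\bigl(\tfrac12\mathcal K|\psi'|\bigr)\qquad\text{in }\Omega .
\end{equation}
By (F4), $\log(2+|\chi|+|\tilde\chi|)$ has a quasibounded harmonic majorant $H$. For each entry of $X$, the subharmonic function $\log^+|X_{kl}|-H$ lies below $\frac12\mathcal K|\psi'|$. It is nonpositive by (F2), so $X_{kl}\in\mathcal N_+(\Omega)$. Almost everywhere on $E$, the exponential in \eqref{Xb} has boundary value $1$ and $|\chi_\pm|=\Im\chi_+$. The latter function is integrable with weight $(1+s^2)^{-1}$, and the same holds for $\tilde\chi$.

By DCT, $X$ is constant, and its limit at $i\infty$ is $I$. Thus the rows of $\widetilde M$ are proportional to those of $M$. This means $\tilde a=a$ and $\tilde b=b$, and (F1) gives $\tilde q=q$.
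\end{proof}

Since $\mathcal R$ is compact, $\mathcal A(\mathcal R)$ is closed in $\Theta$ and $\mathcal A^{-1}:\mathcal A(\mathcal R)\to\mathcal R$ is continuous.

\section{Linearization of the flows}

\subsection{Resolvent flows}

Let $K=1+\sup_{q\in\mathcal R}\norm q_\infty$. Consider a rational function
\[
f(z)=\sum_\zeta\frac{\gamma_\zeta}{z-\zeta},\qquad\gamma_{\bar\zeta}=\overline{\gamma_\zeta},
\]
whose poles form a finite set, symmetric about $\mathbb R$, in $|\Im\zeta|\ge2K$. Then $f|_G\in\mathcal B$. Define a vector field $\mathcal Y_f$ on $B_K$ by
\begin{equation}\label{Yf}
P(\mathcal Y_f(q))=-\sum_\zeta\gamma_\zeta[J,R(\cdot,\zeta)].
\end{equation}
This is possible because the right side is off-diagonal and fixed by $\sharp$.

\begin{lemma}\label{l8}
For $q_0\in\mathcal R$, the equation $q_t=\mathcal Y_f(q)$ in $C_b(\mathbb R)$ has a global solution with $q(0)=q_0$. It stays in $\mathcal R$, and
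\[
\mathcal A(q(t))=\mathcal A(q_0)+2t\,Lf .
\]
\end{lemma}

\begin{proof}
By Lemma~\ref{l3}(a) and Picard's theorem, a solution exists in $B_K$ for a time independent of $q_0\in\mathcal R$. Put
\[
V(z)=-i\sum_\zeta\frac{\gamma_\zeta R(\zeta)}{z-\zeta}.
\]
This matrix lies in $\mathfrak{su}(1,1)$ for real $z$. Since $U(\zeta)-U(z)=i(z-\zeta)J$,
\[
V_x-[V,U(z)]=-i\sum_\zeta\gamma_\zeta\frac{[R(\zeta),U(\zeta)-U(z)]}{z-\zeta}=P(\mathcal Y_f(q))=U_t .
\]
Lemma~\ref{l4} gives $R(t)=T^{-1}R(0)T$ away from the poles, where $T$ is holomorphic near $\mathbb R$ and $SU(1,1)$-valued on $\mathbb R$. By \eqref{conj}, $q(t)\in\mathcal R$. The solution therefore continues for all time.

Now take $x=0$ and define, on $\mathbb C_+\cup G$,
\[
p=i\operatorname{tr}(JMV)=i\bigl(2V_{11}+aV_{21}-bV_{12}\bigr).
\]
On $\mathbb R$, $V_{11}$ is imaginary and $V_{21}=\overline{V_{12}}$. So $p$ is real a.e.\ on $E$, where $b=\bar a$. On $G$, the $(1,2)$ entry of $R_t=[R,V]$ reads
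\[
\partial_t\log N_{12}=2V_{12}\frac{N_{11}}{N_{12}}-2V_{11}=(\bar a+b)V_{12}-2V_{11}.
\]
Taking imaginary parts, with $\phi$ continuous in $t$, we obtain $\phi_t=\Re p$.

Since $MR=JM$, the residue of $p$ at a pole $\zeta\in\mathbb C_+$ is $\gamma_\zeta\operatorname{tr}M=2\gamma_\zeta$. Hence $p-2f$ is holomorphic in $\mathbb C_+$. It is bounded and $O(1/z)$, uniformly in $t$, by $|a|,|b|\le1$ and the maximum principle near the poles. The function $h=\int_0^t(p-2f)\,dt'$ thus satisfies the hypotheses of Lemma~\ref{l2}, with
\[
\Re h|_G=\phi(t)-\phi(0)-2tf\in\mathcal B .
\]
It follows that $L\phi(t)=L\phi(0)+2t\,Lf$.
\end{proof}

\begin{lemma}\label{l9}
Let $1\le r\le m$, and let $f_\kappa$ be given by \eqref{fk}. As $\kappa\to\infty$,
\[
2L_jf_\kappa\longrightarrow\beta_j^{(r)}\quad(j\in\mathcal J),\qquad
\sup_{q\in\mathcal R}\norm{\mathcal Y_{f_\kappa}(q)-\mathcal X_r(q)}_\infty\longrightarrow0 .
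\]
\end{lemma}

\begin{proof}
On $\mathbb R$ we have $|f_\kappa'(s)|\le(r+2m)|s|^{r-1}$. The first limit follows from \eqref{freq} by dominated convergence.

The poles of $f_\kappa(z)=\kappa^rf_1(z/\kappa)$ are simple, have modulus $\kappa$, and lie on $2m$ fixed nonreal rays. Its residues are $O(\kappa^{r+1})$. Comparing Taylor coefficients at $z=0$ gives
\[
-\sum_\zeta\gamma_\zeta\zeta^{-n}=\delta_{n,r+1}\qquad(1\le n\le r+1).
\]
Insert \eqref{exp}, truncated at order $r+1$, in \eqref{Yf}. As $[J,R_0]=0$, we get $P(\mathcal Y_{f_\kappa}(q))=[J,R_{r+1}]+o(1)$ uniformly in $x$ and $q$. Now use \eqref{PX}.
\end{proof}

\subsection{Proof of Theorem \ref{t1}}

\begin{lemma}\label{l10}
Let $q_0\in\mathcal R$ and $1\le r\le m$. Then $\mathcal A(q_0)+t\beta^{(r)}\in\mathcal A(\mathcal R)$ for all $t$, and $q(t)=\mathcal A^{-1}(\mathcal A(q_0)+t\beta^{(r)})$ satisfies
\begin{equation}\label{int}
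q(t,x)=q_0(x)+\int_0^t\mathcal X_r(q(t'))(x)\,dt' .
\end{equation}
Moreover, $\mathcal A(q_0(\cdot+x))=\mathcal A(q_0)+x\alpha$.
\end{lemma}

\begin{proof}
For large $\kappa$, let $q_\kappa(t)$ be the solution in Lemma~\ref{l8} with $f=f_\kappa$. By Lemma~\ref{l9}, $\mathcal A(q_\kappa(t))\to\mathcal A(q_0)+t\beta^{(r)}$. The limit lies in the closed set $\mathcal A(\mathcal R)$, and $q_\kappa(t)\to q(t)$ in $\mathcal R$ by continuity of $\mathcal A^{-1}$. Lemma~\ref{l9} also gives
\[
q_\kappa(t,x)=q_0(x)+\int_0^t\mathcal X_r(q_\kappa(t'))(x)\,dt'+o(1).
\]
By Lemma~\ref{l5}, $q\mapsto\mathcal X_r(q)(x)$ is bounded and continuous on $\mathcal R$. Dominated convergence proves \eqref{int}. For $r=1$ we obtain a $C^1$ solution of $q_t=q_x$, so $q(t,x)=q_0(x+t)$. This is the last assertion.
\end{proof}

\begin{lemma}\label{l11}
Let $r\ge2$. Two classical solutions $q,\tilde q$ of $q_t=\mathcal X_r(q)$ on $[-\tau,\tau]\times\mathbb R$ coincide if they agree at $t=0$ and their spatial derivatives of orders $0,\ldots,r-1$ are bounded.
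\end{lemma}

\begin{proof}
For fixed $z$, the matrix $V=-i\sum_{n=0}^rz^{r-n}R_n$ is bounded on the strip. By \eqref{rec} and \eqref{PX}, $V_x-[V,U]=[J,R_{r+1}]=U_t$. So Lemma~\ref{l4} applies to both solutions. In the notation of Lemma~\ref{l3}(c), $MV=-iz^rJM+iM\varepsilon$. By dominated convergence, $\mathcal D(t)=e^{-itz^rJ}(I+o(1))$ on each ray in $\mathbb C_+$, for fixed $t,x$. Since $M(0)=\widetilde M(0)$, \eqref{lax} gives
\[
T^{-1}\widetilde T=M(t)^{-1}\mathcal D^{-1}\widetilde{\mathcal D}\,\widetilde M(t)\longrightarrow I
\]
on these rays. The same holds in $\mathbb C_-$, because $T(\bar z)=T(z)^\sharp$.

The matrix $T^{-1}\widetilde T$ is entire in $z$, of order at most $r$. It is bounded, by the Phragm\'en--Lindel\"of theorem in sectors of opening less than $\pi/r$ with nonreal sides. Hence it equals $I$. Then $V=T^{-1}T_t=\widetilde V$, and the coefficient of $z^{r-1}$ gives $P(q)=P(\tilde q)$.
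\end{proof}

\begin{proof}[Proof of Theorem \ref{t1}]
Suppose $G\ne\varnothing$ and take the frequencies \eqref{freq}. For $0\le k\le m$, the function $\theta\mapsto(\mathcal A^{-1}\theta)^{(k)}(0)$ is continuous on the closed set $\mathcal A(\mathcal R)$ by Lemma~\ref{l5}. Extend it to $F_k\in C(\Theta)$ by Tietze's theorem. Given $q_0\in\mathcal R(E)\subset\mathcal R$, put $F_{q_0}(\theta)=F_0(\mathcal A(q_0)+\theta)$ and
\[
q(\mathbf t,\cdot)=\mathcal A^{-1}\Bigl(\mathcal A(q_0)+\sum_{r=2}^mt_r\beta^{(r)}\Bigr).
\]
By Lemma~\ref{l10} this is well defined, and
\begin{equation}\label{rep}
\partial_x^kq(\mathbf t,x)=F_k\Bigl(\mathcal A(q_0)+x\alpha+\sum_{r=2}^mt_r\beta^{(r)}\Bigr),\qquad0\le k\le m .
\end{equation}
These derivatives are jointly continuous, so \eqref{int} shows that $q$ is a classical solution of \eqref{cauchy}. Each $F_k$ is a uniform limit of trigonometric polynomials on $\Theta$. The functions \eqref{rep} are therefore Bohr almost periodic on $\mathbb R^m$.

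For $k+r\le m$, differentiating \eqref{int} in $x$ gives $\partial_{t_r}\partial_x^kq=\partial_x^k\mathcal X_r(q)$. By induction, every mixed derivative in the theorem is a polynomial in the functions \eqref{rep} and their conjugates. It is therefore almost periodic.

If $G=\varnothing$, then \eqref{xi} gives $N=I$. So $q_0=0$, and we take $F_{q_0}=0$. In either case Lemma~\ref{l11}, whose proof does not involve $E$, gives uniqueness for each flow. Applying it in $t_2,\ldots,t_m$ in turn gives uniqueness for \eqref{cauchy}.
\end{proof}

\subsection{Proof of Theorem \ref{t2}}

\begin{proof}[Proof of Theorem \ref{t2}]
We follow \cite{Z}. It is classical that the complement of a homogeneous set is a Dirichlet regular Widom domain with DCT \cite{JM,SY97}; the substitution $1/(z-\xi_*)$ reduces this to the case of a compact set. Jones and Marshall \cite[Lemma~3.2 and (2.6)]{JM} also provide a constant $A_\eta$ such that
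\[
\sum_{j\ne k}g(x_j,t)\le A_\eta\qquad\text{whenever }x_j\in I_j^\circ,\ t\in I_k^\circ .
\]
In particular $g(\cdot,t)\le A_\eta$ on $\partial\Omega_k$. If $g_k$ is the Green function of $\Omega_k$, the maximum principle gives $g(x_k,t)\le g_k(x_k,t)+A_\eta$. The potential $\pi^{-1}\int_{I_k}g_k(z,t)\,dt$ equals $\Im\bigl(\sqrt{(z-l_k)(z-r_k)}-z\bigr)$ in $\mathbb C_+$, so it is at most $|I_k|/2$ on $I_k$. Since $\omega\le1$,
\[
\sum_jv_\omega(x_j)\le\frac1\pi\sum_k\int_{I_k}\bigl(g_k(x_k,t)+2A_\eta\bigr)\,dt
\le\Bigl(1+\frac{4A_\eta}\pi\Bigr)S_0 .
\]
The points $x_j\in I_j^\circ$ are arbitrary, and the bound on $\mathcal P_1(E)$ follows.
\end{proof}

\end{document}
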